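\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{COROL}{Corollary}[section]
\newtheorem{LEMME}{Lemma}[section]
\newtheorem{REM}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\A}[1]{{\bf (#1)}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal transport-entropy inequalities]{Optimal transport-entropy
inequalities and two-sided deviation estimates for stochastic approximation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Euler like schemes and stochastic approximation algorithms driven by
sub-Gaussian noise whose amplitude grows at most linearly with the state. We prove
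deviation and transport-entropy inequalities for the whole trajectory. Their
exponent is the minimal energy of a scalar deterministic control problem, and a
matching lower bound shows that it is optimal up to a constant factor, at every
time and every deviation level. For an amplitude $|x|^{1-\alpha}$, Fathi and Frikha
treated $\alpha\in[1/2,1]$. In that range we gain a factor $N^{1-\alpha}$ in the
exponent after $N$ slowly decreasing steps, with or without averaging. We also
identify the regimes that appear for $\alpha\in[0,1/2)$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the fluctuations of $\R^d$-valued recursions
\begin{equation}\label{GEN}
X_k=F_k(X_{k-1},U_k),\qquad 1\le k\le N,\qquad X_0=x_0 .
\end{equation}
The innovations $U_k$ are independent copies of an $\R^q$-valued variable $U$.
Throughout, we assume that for some $\beta>0$, every $1$-Lipschitz $f$ and every
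$\tau\in\R$,
\begin{equation}\label{GC}
\E\big[e^{\tau(f(U)-\E f(U))}\big]\le e^{\beta\tau^2/4}.\tag{$GC(\beta)$}
\end{equation}
The amplitude of the noise is measured by a nondecreasing function
$\psi:[1,\infty)\to[1,\infty)$ such that $\psi(1)=1$ and $\psi(x)/x$ is
nonincreasing. Such a function is $1$-Lipschitz and satisfies
$\psi(Kx)\le K\psi(x)$ for $K\ge1$. The main examples are
$\psi_\alpha(x)=x^{1-\alpha}$, $\alpha\in[0,1]$.

Frikha and Menozzi \cite{FM12} proved Gaussian concentration for Euler schemes and
Robbins--Monro algorithms when $\psi\equiv1$. Fathi and Frikha
\cite[Theorems 2.1, 2.3, 2.4]{FF13} obtained transport-entropy inequalities at a
fixed time for $\psi_\alpha$, $\alpha\in[1/2,1]$. We show that their rates for
stochastic algorithms are in general not optimal when $\alpha<1$. We find the
optimal ones, for every $\psi$ and for functionals of the whole path.

\subsection{Euler like Scheme of a Diffusion Process}
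Let $\Delta=T/N$ and $t_k=k\Delta$, and let $U$ be centered with identity
covariance. The scheme is
\begin{equation}\label{EULER}
X^\Delta_k=X^\Delta_{k-1}+b(t_{k-1},X^\Delta_{k-1})\Delta
+\sigma(t_{k-1},X^\Delta_{k-1})\Delta^{1/2}U_k,\qquad X_0^\Delta=x_0 .
\end{equation}
We write $\jb x=(1+|x|^2)^{1/2}$ and use the Hilbert--Schmidt norm for matrices.
Our assumptions are:
\begin{trivlist}
\item[\A{HS}] $b(t,\cdot)$ and $\sigma(t,\cdot)$ are $C_0$-Lipschitz for all $t$.
\item[\A{HD$_\psi$}] $|b(t,x)|\le C_0\jb x$ and
$|\sigma(t,x)|\le C_0\psi(\jb x)$ for all $t,x$.
\end{trivlist}
The function $V$ in assumption (HD$_\alpha$) of \cite{FF13} has a bounded Hessian,
so that assumption implies ours with $\psi=\psi_\alpha$.

For diffusions with bounded $\sigma$, inequalities on path space are proved in
\cite{DGW04,Ust10}. For unbounded $\sigma$, a qualitative inequality can be derived
from an exponential moment by the criterion of \cite{BV05}. We look for an
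explicit cost, with constants free of the dimension, the time step and the
starting point.

\subsection{Stochastic Approximation Algorithm}
Let $h(\theta)=\E[H(\theta,U)]$ vanish at $\theta^*$, and consider
\begin{equation}\label{RM}
\theta_k=\theta_{k-1}-\gamma_kH(\theta_{k-1},U_k),\qquad
\gamma_k>0,\quad \sum_{k\ge1}\gamma_k^2<\infty ,
\end{equation}
with $\theta_0$ deterministic. The Ruppert--Polyak average is
$\bar\theta_N=N^{-1}\sum_{j=1}^N\theta_j$. (The average in \cite{FF13} runs from
$0$ to $N-1$, which makes no difference here.) We assume that for all
$\theta,\theta',u,u'$:
\begin{trivlist}
\item[\A{HL}] $\E|H(\theta,U)-H(\theta',U)|^2\le C_0^2|\theta-\theta'|^2$.
\item[\A{HUA}] $(h(\theta)-h(\theta'))\cdot(\theta-\theta')\ge
\lambda|\theta-\theta'|^2$, where $\lambda>0$.
\item[\A{HG$_\psi$}] $|H(\theta,u)-H(\theta,u')|\le
C_0\,\psi(1+|\theta-\theta^*|)\,|u-u'|$.
\end{trivlist}
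With $\psi=\psi_\alpha$, these follow from (HL), (HUA) and (HLS)$_\alpha$ of
\cite{FF13}, because the Lyapunov function there grows at most quadratically.

The closest other results we know of are the following.
\begin{itemize}
\item Joulin and Ollivier \cite{JO10} obtain Gaussian-then-exponential bounds for
homogeneous contracting chains with bounded jumps whose local variance is dominated
by a Lipschitz function. This is an analogue of $\alpha=1/2$. Fan, Alquier and
Doukhan \cite{FAD22} treat inhomogeneous chains with a noise amplitude bounded in
the state.
\item Chen, Maguluri and Zubeldia \cite{CMZ23} treat sub-Gaussian additive noise
and almost surely bounded multiplicative noise. Agrawal, Maguluri and Zubeldia
\cite{AMZ26} extend this to Markovian noise, more general steps and unbounded
additive noise. Both papers give worst-case examples. Chandak \cite{Cha26} recovers
Gaussian tails by letting the steps depend on the confidence level.
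\item Khodadadian and Zubeldia \cite{KZ25} bound the averaged iterate. Under
multiplicative noise, their remainder terms are polynomial in the inverse failure
probability.
\item Asymptotic large deviation results are given in \cite{BJK22,HLNW25}.
\end{itemize}
Several of these works allow non-Euclidean norms or give time-uniform bounds, and
we do not claim to contain them. They do not give the order of the exponent, jointly
in $N$ and in the deviation, for unbounded noise with a growing amplitude.

Our argument has two parts. The first is the martingale decomposition along the
iterated kernels, as in \cite{DGW04,FM12}. It reduces the problem to the control of
a random variance. In \cite{FF13} that variance is handled by one H\"older
inequality per step, which causes the loss in $N$. The second part is new. We show
that the whole trajectory lies below a controlled scalar path whose random energy
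has a bounded exponential moment (Proposition \ref{DOM}). The use of minimal energy
as an exponent comes from Freidlin--Wentzell theory \cite{FW}, as does the change of
measure behind our lower bound. Lemma \ref{ONESTEP} uses the Gaussian mixture
device of self-normalized martingales \cite{PKL04}.

\subsection{Transport-Entropy inequalities}
Let $\Ent(\nu|\mu)$ be the relative entropy. Given a seminorm $\|\cdot\|$ and a
nondecreasing $\varphi:\R_+\to\R_+$, set
\[
W_\varphi(\nu,\mu)=\inf_\pi\int\varphi(\|x-y\|)\,\pi(dx,dy),
\]
where $\pi$ ranges over the couplings of $\nu$ and $\mu$. We write $W_1$ when
$\varphi(r)=r$.

The inequalities of \cite{FF13} have the form $\Phi(W_1)\le\Ent$ with $\Phi$ convex.
They force exponential moments, which fail in general for $\alpha<1/2$. We therefore
work mainly with a subadditive $\varphi$ inside the cost. We use the following
theorem of Bobkov and G\"otze \cite{BG99}; see also \cite{GL10}.

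\begin{PROP}\label{BG}
Let $\varphi$ be continuous, increasing and subadditive, with $\varphi(0)=0$.
Suppose that $\int e^{\tau(G-\int G d\mu)}d\mu\le e^{K\tau^2/4}$ for all $\tau\in\R$
and all $G$ such that $|G(x)-G(y)|\le\varphi(\|x-y\|)$. Then
$W_\varphi(\nu,\mu)^2\le K\,\Ent(\nu|\mu)$ for all $\nu$.
\end{PROP}

All these inequalities pass to the image of $\mu$ under a $1$-Lipschitz map $p$.
Indeed, a measure with density $\chi$ with respect to the image lifts to
$(\chi\circ p)\,\mu$, which has the same entropy. Hence results on trajectories
apply to $X_N^\Delta$, $\theta_N$ and $\bar\theta_N$.

\section{Main Results}

\subsection{Euler like schemes}
Equip $(\R^d)^N$ with $\|x\|=\max_k|x_k|$, and set
\[
\delta(r)=\int_0^r\frac{dz}{\psi(\jb{x_0}+z)} .
\]

\begin{THM}[Transport-Entropy inequalities for Euler like schemes]\label{TEULER}
Assume \A{HS} and \A{HD$_\psi$}, and let $\mu$ be the law of
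$X^\Delta=(X^\Delta_k)_{1\le k\le N}$. There is a constant $C$, depending only on
$C_0$, $\beta$ and an upper bound for $T$, such that for all $1$-Lipschitz $f$, all
$r>0$ and all $\nu$,
\[
\P\big(|f(X^\Delta)-\E f(X^\Delta)|\ge r\big)\le Ce^{-\delta(r)^2/(CT)},
\qquad W_\delta(\nu,\mu)^2\le CT\,\Ent(\nu|\mu).
\]
If $\psi=\psi_\alpha$ with $\alpha\in[1/2,1]$, then also
\[
W_1(\nu,\mu)\le C\jb{x_0}^{1-\alpha}\big(T\,\Ent(\nu|\mu)\big)^{\frac12}
+C\big(T\,\Ent(\nu|\mu)\big)^{\frac1{2\alpha}} .
\]
Conversely, let $d=q=1$, $x_0=0$, $b=0$, $\sigma(t,x)=\psi(1+|x|)$ and $T\le1/400$,
and let $U$ be standard Gaussian. Then
$\liminf_{N\to\infty}\P(X_N^\Delta\ge r)\ge\frac14e^{-16\delta(r)^2/T-400}$.
\end{THM}

For $\psi_\alpha$ one has $\delta(r)=((\jb{x_0}+r)^\alpha-\jb{x_0}^\alpha)/\alpha$
if $\alpha>0$, and $\delta(r)=\log(1+r/\jb{x_0})$ if $\alpha=0$. The Gaussian,
Weibull and log-normal regimes are thus given by one formula. The inequality for
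$W_1$ extends \cite[Theorem 2.1]{FF13} from $X_N^\Delta$ to the trajectory.

\subsection{Stochastic approximation algorithms}
Fix weights $w_1,\dots,w_N\ge0$, not all zero, and equip $(\R^d)^N$ with
$\|x\|_w=\sum_jw_j|x_j|$. To a \emph{control} $a\in\R_+^N$, of \emph{energy}
$|a|^2=\sum_ka_k^2$, associate the scalar path
\begin{equation}\label{CTRL}
y_0=0,\qquad y_k=e^{-\lambda\gamma_k}y_{k-1}+\gamma_k\,\psi(1+y_{k-1})\,a_k ,
\end{equation}
and define
\[
I_w(r)=\min\Big\{|a|^2:\ \sum_{j=1}^Nw_jy_j\ge r\Big\}.
\]
We shall see that $\sqrt{I_w}$ is increasing and subadditive.

\begin{THM}[Transport-Entropy inequalities for stochastic approximation
algorithms]\label{TSA}
Assume \A{HL}, \A{HUA} and \A{HG$_\psi$}, and let $\mu$ be the law of
$\theta=(\theta_k)_{1\le k\le N}$. For all $f$ that are $1$-Lipschitz for
$\|\cdot\|_w$, all $r>0$ and all $\nu$,
\[
\P\big(|f(\theta)-\E f(\theta)|\ge r\big)\le Ce^{-I_w(r)/C},\qquad
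W_{\sqrt{I_w}}(\nu,\mu)^2\le C\,\Ent(\nu|\mu).
\]
The constant $C$ depends only on $C_0$, $\beta$, $\lambda$, $\sum_k\gamma_k^2$,
$|\theta_0-\theta^*|$ and $\E|H(\theta^*,U)|^2$. In particular it does not depend on
$N$, $w$ or $\psi$.
\end{THM}

\begin{THM}[Optimality]\label{TOPT}
Suppose that $\lambda\gamma_k\le1/2$ for all $k$. Let $d=q=1$ and $\theta_0=0$, let
$U$ be standard Gaussian, and let
\[
H(\theta,u)=\lambda\theta-\varepsilon\,\psi(1+|\theta|)\,u,\qquad
\varepsilon=\Big(400\sum_k\gamma_k^2\Big)^{-1/2}.
\]
This algorithm satisfies the assumptions of Theorem \ref{TSA}, and $\E\theta_j=0$.
There is $C=C(\lambda,\sum_k\gamma_k^2)$ such that for all $N$, $w$ and $r>0$,
\[
\P\Big(\sum_jw_j\theta_j\ge r\Big)\ge C^{-1}e^{-CI_w(r)} .
\]
Moreover, if $\varphi$ is nondecreasing and
$W_\varphi(\nu,\mu)^2\le\Ent(\nu|\mu)$ for all $\nu$, then
$\varphi(r)^2\le C(1+I_w(r))$.
\end{THM}

Write $I_N$ for the exponent of the last iterate, $w=(0,\dots,0,1)$, and $\bar I_N$
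for that of the average, $w_j=1/N$. Put
\[
\Gamma_k=\sum_{i\le k}\gamma_i,\qquad p_{k,j}=e^{-\lambda(\Gamma_j-\Gamma_k)},\qquad
V_N(\kappa)=\sum_{k=1}^N\gamma_k^2\,p_{k,N}^{2\kappa}.
\]

\begin{COROL}[Non-asymptotic deviation bounds]\label{COR}
Under the assumptions of Theorem \ref{TSA}, with $C$ depending also on $\gamma_1$
and, where it appears, on $\alpha$,
\begin{gather*}
\P(|\theta_N-\theta^*|\ge r)\le Ce^{-I_N(r)/C},\\
\P\big(|\bar\theta_N-\theta^*|\ge\E|\bar\theta_N-\theta^*|+r\big)\le
Ce^{-\bar I_N(r)/C}.
\end{gather*}
If $\psi=\psi_\alpha$ with $\alpha\in(0,1]$, then
$I_N(r)\ge C^{-1}\min\big(r^2/V_N(1),\,r^{2\alpha}/V_N(\alpha)\big)$. If moreover
$\alpha\ge1/2$, the law $\mu_N$ of $\theta_N$ satisfies
\[
W_1(\nu,\mu_N)\le C\big(V_N(1)\,\Ent(\nu|\mu_N)\big)^{\frac12}
+C\big(V_N(\alpha)\,\Ent(\nu|\mu_N)\big)^{\frac1{2\alpha}} .
\]
\end{COROL}

We now compute the exponents for the usual steps. Let $\LL(x)=\log\log(e^e+x)$. The
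symbol $\asymp$ denotes two-sided bounds with constants independent of $N$ and $r$.

\begin{THM}[Concentration rates for polynomial steps]\label{TPOLY}
Let $\psi=\psi_\alpha$ and $\gamma_k=c(k+k_0)^{-\rho}$, with $c>0$, $k_0\ge0$ and
$\rho\in(1/2,1]$. The following hold for $N$ large enough and $0<r\le e^N$.
\begin{itemize}
\item[(a)] If $\alpha>0$ and $\rho<1$, or if $\rho=1$ and $2\alpha\lambda c>1$, then
\[ I_N(r)\asymp N^\rho\min(r^2,r^{2\alpha}).\]
\item[(b)] If $\alpha>0$, $\rho=1$ and $2\alpha\lambda c<1$, then
\[ I_N(r)\asymp\min\big(r^2/V_N(1),\ (N^{\lambda c}r)^{2\alpha}\,
\LL(N^{\lambda c}r)^{1-2\alpha\lambda c}\big).\]
\item[(c)] If $\alpha=0$, $\rho<1$ and $r\le1$, then
\[ I_N(r)\asymp\min\big(N^\rho r^2,\ N^{(1-\rho)(1+2\rho)}\big).\]
\item[(d)] If $\alpha\in[1/2,1]$ and $\rho<1$, then
\[ \bar I_N(r)\asymp N\min(r^2,r^{2\alpha}).\]
Moreover, under the assumptions of Theorem \ref{TSA}, the law of $\bar\theta_N$
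satisfies $W_1\le C(\Ent/N)^{\frac12}+C(\Ent/N)^{\frac1{2\alpha}}$.
\item[(e)] If $\alpha\in(0,1/2)$ and $\rho<1$, then
\[ \bar I_N(r)\asymp\min\big(Nr^2,\ (Nr)^{2\alpha}\,\LL(Nr)^{\rho(1-2\alpha)}\big).\]
\item[(f)] If $\alpha=0$ and $\rho<1$, then
\[ \bar I_N(r)\asymp\min\big(Nr^2,\ \log^{1+2\rho}(e+Nr)\big).\]
\end{itemize}
\end{THM}

These rates call for some comments.
\begin{itemize}
\item Let $\alpha\in[1/2,1)$ and $\rho<1$, and fix $r$. Up to logarithms, the
exponents in \cite{FF13} are $N^{\rho-(1-\alpha)}$ for $\theta_N$ and $N^\alpha$ for
$\bar\theta_N$. By (a) and (d) the true orders are $N^\rho$ and $N$. The Gaussian
regime extends to deviations of order one.
\item For $\rho=1$, the classical condition $2\lambda c>1$ gives the optimal
variance. By (a) and (b), the threshold for exponents of order $N$ is instead
$2\alpha\lambda c=1$.
\item For $\alpha<1/2$, the cheapest way to move the average far is a single
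excursion near the start. The iterated logarithm in (e) counts the steps needed to
climb.
\item For multiplicative noise, (c) shows a transition at $\rho=1/\sqrt2$. Beyond
that value, a fixed deviation of $\theta_N$ is cheapest when produced by the early
steps.
\end{itemize}

\begin{REM}
Optimality is meant over the class of algorithms satisfying our assumptions, and up
to a constant factor in the exponent. Bounded innovations may give lighter tails. We
do not improve the estimate of the bias $\E|\bar\theta_N-\theta^*|$ in \cite{FF13}.
Nor do we recover their Theorem 2.2, which allows non-Lipschitz coefficients.
\end{REM}

\section{General Scheme: Comparison with a Controlled Path}\label{SGEN}

Consider \eqref{GEN} with its natural filtration $(\F_k)$, and suppose that its
trajectories are integrable from any starting point. Let $\|\cdot\|$ be a seminorm
on $(\R^d)^N$ and let $\ell:\R^d\to[1,\infty)$ be $1$-Lipschitz. We assume that
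there are numbers $m_k,s_k>0$ and $b_k,g_k\ge0$, with the $g_k$ not all zero, such
that:
\begin{trivlist}
\item[\A{H1}] $F_k(x,\cdot)$ is Lipschitz with constant
$\sqrt{2/\beta}\,s_k\psi(\ell(x))$.
\item[\A{H2}] $\E\,\ell(F_k(x,U))\le m_k\ell(x)+b_k$.
\item[\A{H3}] If two paths $X,X'$ coincide before time $k$, equal $x$ and $x'$ at
time $k$, and then follow \eqref{GEN} with the same innovations, then
$\E\|X-X'\|\le g_k|x-x'|$.
\end{trivlist}
Put $\pi_{k,j}=m_{k+1}\cdots m_j$ and $\Sigma=\sum_ks_k^2/m_k^2$. For $a\in\R_+^N$,
define
\begin{gather*}
z_0=\ell(x_0),\qquad z_k(a)=m_kz_{k-1}(a)+b_k+s_k\psi(z_{k-1}(a))\,a_k,\\
\Lambda(a)=\sum_kg_ks_k\psi(z_{k-1}(a))\,a_k,\qquad S(t)=\max_{|a|\le t}\Lambda(a).
\end{gather*}
By \A{H2}, $z_k(0)\ge\E\,\ell(X_k)\ge1$. Each $z_k$ is nondecreasing in every
coordinate of $a$, so $\Lambda(Ka)\ge K\Lambda(a)$ for $K\ge1$. Hence $S$ is a
continuous increasing bijection of $\R_+$, and its inverse $D$ satisfies
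\begin{equation}\label{SCALE}
S(Kt)\ge KS(t),\qquad D(Kr)\le KD(r)\qquad(K\ge1).
\end{equation}
In particular $D$ is subadditive. The same argument applies to $\sqrt{I_w}$.

\subsection{Upper bounds}

\begin{PROP}[Domination by a controlled path]\label{DOM}
There is a random control $a^*\in\R_+^N$, which is a function of $X$, such that
\[
\ell(X_k)\le2z_k(a^*)\quad\text{for all }k\le N,\qquad
\E\,e^{|a^*|^2/128}\le e^{16\Sigma}.
\]
\end{PROP}

\begin{proof}
Let $\xi_k=\ell(X_k)-\E[\ell(X_k)|\F_{k-1}]$. By \A{H1}, \A{H2} and \eqref{GC},
\[
\ell(X_k)\le m_k\ell(X_{k-1})+b_k+\xi_k,\qquad
\E[e^{\tau\xi_k}|\F_{k-1}]\le e^{\tau^2s_k^2\psi(\ell(X_{k-1}))^2/2}.
\]

\emph{Step 1: restarts.} We follow a reference level $L_k$, and restart whenever
the accumulated noise $M_k$ reaches it. Start from
$(L_0,M_0,v_0)=(\ell(x_0),0,0)$. At step $k$ put $\eta_k=2s_k\psi(L_{k-1})$ and
\[
\bar L_k=m_kL_{k-1}+b_k,\qquad\bar M_k=m_kM_{k-1}+\xi_k,\qquad
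\bar v_k=m_k^2v_{k-1}+\eta_k^2 .
\]
If $\bar M_k<\bar L_k$, set $(L_k,M_k,v_k)=(\bar L_k,\bar M_k,\bar v_k)$ and
$e_k=0$. Otherwise call $k$ a \emph{restart}, and set
$(L_k,M_k,v_k)=(\bar L_k+\bar M_k,0,0)$ and $e_k=\bar M_k^2/\bar v_k$.

By induction, $L_k\ge z_k(0)\ge1$ and $\ell(X_k)\le L_k+M_k\le2L_k$. Since
$\psi(2L)\le2\psi(L)$, it follows that
\begin{equation}\label{SUBG}
\E[e^{\tau\xi_k}|\F_{k-1}]\le e^{\tau^2\eta_k^2/2}.
\end{equation}

\emph{Step 2: the control.} Count $0$ as a restart. If $i<j$ are consecutive
restarts, put
\[
a_k^*=2\eta_k\pi_{k,j}\bar M_j/\bar v_j\qquad(i<k\le j).
\]
After the last restart put $a_k^*=0$. Since
$\bar v_j=\sum_{i<k\le j}\eta_k^2\pi_{k,j}^2$, we have
\[
\sum_{i<k\le j}(a_k^*)^2=4e_j,\qquad
\sum_{i<k\le j}\pi_{k,j}s_k\psi(L_{k-1})a_k^*=\bar M_j .
\]
Suppose that $z_i(a^*)\ge L_i$. Then $z_k(a^*)\ge L_k$ up to, but excluding, the
next restart $j$, because $a^*\ge0$. The second identity then gives
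$z_j(a^*)\ge\bar L_j+\bar M_j=L_j$. Thus $z_k(a^*)\ge L_k\ge\ell(X_k)/2$ for all
$k$, and $|a^*|^2=4\sum_ke_k$.

\emph{Step 3: the energy.} Let $\Psi(M,v)=v(e^{M^2/(4v)}-1)$, with $\Psi(0,0)=0$.
Note that $\Psi(mM,m^2v)=m^2\Psi(M,v)$. Put
\[
Y_k=\Psi(M_k,v_k)/L_k^2,\qquad\bar Y_k=\Psi(\bar M_k,\bar v_k)/\bar L_k^2 .
\]
The level $\bar L_k$ is $\F_{k-1}$-measurable and at least $m_kL_{k-1}$. By
\eqref{SUBG}, Lemma \ref{ONESTEP} and $\psi(L)\le L$,
\[
\E[\bar Y_k|\F_{k-1}]\le
\frac{m_k^2\Psi(M_{k-1},v_{k-1})+4\eta_k^2}{m_k^2L_{k-1}^2}
\le Y_{k-1}+16\frac{s_k^2}{m_k^2}.
\]
At a restart we have $Y_k=0$ and $\bar v_k/\bar L_k^2\ge1/e_k$. Hence
\[
1+\bar Y_k\ge1+\frac{e^{e_k/4}-1}{e_k}\ge1+\tfrac14e^{e_k/8}\ge e^{e_k/32},
\]
where we used $e^x-1\ge xe^{x/2}$ and $x^{1/4}\le1+x/4$. At other times
$\bar Y_k=Y_k$ and $e_k=0$. In both cases $(1+Y_k)e^{e_k/32}\le1+\bar Y_k$.
Therefore
\[
(1+Y_k)\exp\sum_{i\le k}\Big(\frac{e_i}{32}-16\frac{s_i^2}{m_i^2}\Big)
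\]
is a supermartingale started at $1$, and the claim follows.
\end{proof}

\begin{PROP}[Deviation and transport inequalities]\label{UP}
Let $\mu$ be the law of $X=(X_k)_{1\le k\le N}$.
\begin{itemize}
\item[(i)] For $f$ $1$-Lipschitz,
$\P(|f(X)-\E f(X)|\ge r)\le3e^{16\Sigma}e^{-D(r)^2/2048}$.
\item[(ii)] $W_D(\nu,\mu)^2\le C(1+\Sigma)\Ent(\nu|\mu)$, with $C$ universal.
\item[(iii)] If $S(t)\le At+Bt^{1/\alpha}$ for all $t$, with $\alpha\in[1/2,1]$,
then
\[
W_1(\nu,\mu)\le C_\Sigma\big((A+B)\Ent(\nu|\mu)^{\frac12}
+B\,\Ent(\nu|\mu)^{\frac1{2\alpha}}\big),
\]
where $C_\Sigma$ depends only on an upper bound for $\Sigma$.
\end{itemize}
\end{PROP}

\begin{proof}
(i) By \A{H3}, $\E[f(X)|\F_k]$ is a $g_k$-Lipschitz function of $X_k$. By \A{H1} and
\eqref{GC}, applied to each increment of this martingale,
\begin{equation}\label{MART}
\E\,e^{\tau(f(X)-\E f(X))-\tau^2Q/2}\le1,\qquad
Q=\sum_kg_k^2s_k^2\psi(\ell(X_{k-1}))^2 .
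\end{equation}
Let $t>0$ with $t\ge|a^*|$, and let $a\in\R_+^N$ with $|a|\le t$. By Proposition
\ref{DOM}, monotonicity and \eqref{SCALE},
\[
\sum_kg_ks_k\psi(\ell(X_{k-1}))a_k\le2\sum_kg_ks_k\psi(z_{k-1}(a^*))a_k
\le2\Lambda(a^*+a)\le S(4t).
\]
Taking the supremum over $a$ gives
\begin{equation}\label{VAR}
\sqrt Q\le S(4t)/t\qquad\text{whenever }t\ge|a^*|.
\end{equation}
Choose $t=D(r)/4$. By \eqref{MART} with $\tau=\pm t^2/r$, the event
$\{|f(X)-\E f(X)|\ge r,\ Q\le r^2/t^2\}$ has probability at most $2e^{-t^2/2}$. By
\eqref{VAR},
\[
\P(Q>r^2/t^2)\le\P(|a^*|>t)\le e^{16\Sigma-t^2/128}.
\]
Adding the two bounds proves (i).

(ii) Let $|G(x)-G(y)|\le D(\|x-y\|)$, and let $m$ be a median of $G(X)$. Let $f$ be
the distance, for $\|\cdot\|$, to the set $\{G\le m\}$. Then $G-m\le D(f)$ and
$\P(f(X)=0)\ge1/2$. If $X'$ is an independent copy of $X$, (i) gives
\[
\tfrac12\P(f(X)\ge2r)\le\P(f(X)-f(X')\ge2r)\le6e^{16\Sigma}e^{-D(r)^2/2048}.
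\]
By \eqref{SCALE}, $D(f)\ge2D(r)$ implies $f\ge2r$. Applying the same argument to
$-G$, we get
\[
\P(|G(X)-m|\ge2t)\le24e^{16\Sigma}e^{-t^2/2048}\qquad(t>0).
\]
The equivalence between sub-Gaussian tails and Laplace transforms
\cite[Sections 2.5--2.6]{Ver18} yields
$\E e^{\tau(G(X)-\E G(X))}\le e^{C(1+\Sigma)\tau^2}$. Proposition \ref{BG} then
applies.

(iii) Write $\mathcal H=\Ent(\nu|\mu)$, and assume it is finite. We use the entropy
inequality $\int G\,d\nu\le\mathcal H+\log\int e^Gd\mu$ twice. With Proposition
\ref{DOM} it gives $\int|a^*|^2d\nu\le128(\mathcal H+16\Sigma)$. With \eqref{MART},
after optimizing in $\tau$, it gives for bounded $1$-Lipschitz $f$
\[
\int f\,d\nu-\int f\,d\mu\le\Big(2\mathcal H\int Q\,d\nu\Big)^{1/2}.
\]
By \eqref{VAR}, $\sqrt Q\le4A+16B|a^*|^{1/\alpha-1}$. Since $1/\alpha-1\le1$,
Jensen's inequality gives
\[
\Big(\int Q\,d\nu\Big)^{1/2}\le
4A+16B\big(128(\mathcal H+16\Sigma)\big)^{\frac{1-\alpha}{2\alpha}}.
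\]
Kantorovich--Rubinstein duality concludes the proof.
\end{proof}

\subsection{Lower bound}

\begin{PROP}\label{LOW}
Let $m_k\in[1/2,1]$ and $s_k>0$, with $\sum_ks_k^2\le1/400$. Let the $U_k$ be
standard Gaussian, and let $X_0=y_0=0$ and
\[
X_k=m_kX_{k-1}+s_k\psi(1+|X_{k-1}|)U_k,\qquad
y_k=m_ky_{k-1}+s_k\psi(1+y_{k-1})a_k .
\]
Put $I(r)=\min\{|a|^2:a\in\R_+^N,\ \sum_jw_jy_j\ge r\}$. Then for all $r>0$,
\[
\P\Big(\sum_jw_jX_j\ge r\Big)\ge\tfrac14e^{-16I(r)-400}.
\]
\end{PROP}

\begin{proof}
Put $g_k=\sum_{j\ge k}w_j\pi_{k,j}$ and $A^2=\sum_kg_k^2s_k^2$. Then
\[
\sum_jw_jy_j=\sum_kg_ks_k\psi(1+y_{k-1})a_k\ge\sum_kg_ks_ka_k ,
\]
so $I(r)\le r^2/A^2$. As in \eqref{SCALE}, $I(2r)\le4I(r)$. Let $R=\max(2r,10A)$ and
fix a control with $\sum_jw_jy_j=R$ and $|a|^2=I(R)\le4I(r)+100$.

Let $k^*$ be the first $k$ with $|X_k-y_k|>(1+y_k)/2$. For $k\le k^*$, the ratio
$\psi(1+|X_{k-1}|)/\psi(1+y_{k-1})$ lies in $[1/2,3/2]$. Hence the predictable drift
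\[
\hat a_k=\mathbf 1_{k\le k^*}\,a_k\,\psi(1+y_{k-1})/\psi(1+|X_{k-1}|)
\]
satisfies $0\le\hat a_k\le2a_k$. Let $\Q$ have density
$\exp\sum_k(\hat a_kU_k-\hat a_k^2/2)$ with respect to $\P$. The second moment of
this density is at most $e^{4|a|^2}$. Under $\Q$, the variables
$\tilde U_k=U_k-\hat a_k$ are independent standard Gaussians, and for $k\le k^*$,
\[
X_k-y_k=m_k(X_{k-1}-y_{k-1})+s_k\psi(1+|X_{k-1}|)\tilde U_k .
\]

We have $1+y_k\ge m_k(1+y_{k-1})$ and $\psi(1+|X_{k-1}|)\le\frac32(1+y_{k-1})$ for
$k\le k^*$. So the $\Q$-mean of $(X_k-y_k)^2/(1+y_k)^2$, stopped at $k^*$, increases
by at most $9s_k^2$ at step $k$. Therefore $\Q(k^*\le N)\le36/400=0.09$.

On $\{k^*>N\}$, the difference $\sum_jw_jX_j-R$ equals
\[
Z=\sum_k\mathbf 1_{k\le k^*}\,g_ks_k\psi(1+|X_{k-1}|)\tilde U_k .
\]
Since $g_ky_{k-1}\le2g_ky_k\le2\sum_{j\ge k}w_jy_j\le2R$, we get
\[
\|Z\|_{L^2(\Q)}\le\tfrac32\Big(\sum_kg_k^2s_k^2(1+y_{k-1})^2\Big)^{1/2}
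\le\tfrac32\Big(A+\frac{2R}{20}\Big)\le0.3R .
\]
Thus $\Q(|Z|>R/2)\le0.36$, and the event $E=\{\sum_jw_jX_j\ge r\}$ satisfies
$\Q(E)\ge1/2$. By the Cauchy--Schwarz inequality,
$\P(E)\ge\Q(E)^2e^{-4|a|^2}$.
\end{proof}

\section{Euler Scheme: Proof of Theorem \ref{TEULER}}

Take $\ell(x)=\jb x$. Then \A{H1} holds with $s_k=C_0\sqrt{\beta\Delta/2}$. Since
$U$ is centered with identity covariance,
\[
\E\jb{F_k(x,U)}^2=1+|x+b\Delta|^2+\Delta|\sigma|^2\le e^{2C_1\Delta}\jb x^2
\]
for a suitable $C_1\ge0$. So \A{H2} holds with $m_k=e^{C_1\Delta}$ and $b_k=0$, and
$\Sigma\le C_0^2\beta T/2$. The same computation, using \A{HS}, shows that two
schemes started from $x,x'$ and driven by the same innovations stay within
$e^{C_1T}|x-x'|$ in $L^2$. Summing the drift terms and applying Doob's inequality to
the martingale terms gives \A{H3} with $g_k=C$.

Put $\tilde z_k=e^{-C_1t_k}z_k(a)$. This sequence is nondecreasing, and
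\[
\tilde z_k-\tilde z_{k-1}=e^{-C_1t_k}s_k\psi(z_{k-1})a_k\le
s_k\psi(\tilde z_{k-1})a_k .
\]
The equality gives $\Lambda(a)\le C(\tilde z_N-\jb{x_0})$. The inequality gives
\[
\delta(\tilde z_N-\jb{x_0})\le
\sum_k\frac{\tilde z_k-\tilde z_{k-1}}{\psi(\tilde z_{k-1})}\le C\sqrt T\,|a| .
\]
As $\delta$ is concave, $\delta(S(t))\le C\sqrt T\,t$, that is,
$\delta\le C\sqrt T\,D$. The first two inequalities of the theorem now follow from
Proposition \ref{UP}(i) and (ii).

For $\psi_\alpha$ with $\alpha\ge1/2$, inverting $\delta$ gives
$S(t)\le C\jb{x_0}^{1-\alpha}\sqrt T\,t+C(\sqrt T\,t)^{1/\alpha}$. Proposition
\ref{UP}(iii) applies, and $T^{1/(2\alpha)}\le C\sqrt T$.

For the converse, use Proposition \ref{LOW} with $m_k=1$, $s_k=\sqrt\Delta$ and
$w=(0,\dots,0,1)$. The control $a_k=K\sqrt\Delta$ has energy $K^2T$. It produces the
Euler approximation of $y'=K\psi(1+y)$, whose solution satisfies $\delta(y(T))=KT$.
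Hence $y_N\ge r$ for large $N$ as soon as $K>\delta(r)/T$. It follows that
$\limsup_NI(r)\le\delta(r)^2/T$. \qed

\section{Stochastic Approximation Algorithm: Proof of the Main Results}

Let $S_w(t)=\max_{|a|\le t}\sum_jw_jy_j$, with $y$ given by \eqref{CTRL}. It is the
inverse function of $\sqrt{I_w}$. As in the proof of Proposition \ref{LOW},
\begin{equation}\label{GAUSS}
I_w(r)\le r^2/A_w^2,\qquad A_w^2=\sum_k\gamma_k^2\Big(\sum_{j\ge k}w_jp_{k,j}\Big)^2 .
\end{equation}
For the last iterate, $A_w^2=V_N(1)$. Comparison with an integral gives, for every
$\kappa>0$,
\begin{equation}\label{SUM}
\sum_{k\le j}\gamma_kp_{k,j}^\kappa\le C_\kappa,\qquad
\sum_{j\ge k}\gamma_jp_{k,j}^\kappa\le C_\kappa .
\end{equation}

\subsection{Proof of Theorems \ref{TSA} and \ref{TOPT}}

\begin{LEMME}\label{STAB}
Let $y_j(a)$ be defined by
$y_j=\sum_{k\le j}\pi_{k,j}s_k\psi(z^0_{k-1}+y_{k-1})a_k$, where $z_k^0\ge1$. Let
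$\tilde y_j(a)$ be defined in the same way from $\tilde\pi,\tilde s,\tilde z^0$. If
$\pi\le K\tilde\pi$, $s\le K\tilde s$ and $z^0\le K\tilde z^0$ with $K\ge1$, then
$y_j(a)\le\tilde y_j(K^3a)$ for all $j$.
\end{LEMME}

\begin{proof}
Argue by induction on $j$. If $y\le\tilde y$, then
$\psi(z^0+y)\le K\psi(\tilde z^0+\tilde y)$.
\end{proof}

The path \eqref{CTRL} is of this form, with $\pi_{k,j}=p_{k,j}$, $s_k=\gamma_k$ and
$z^0\equiv1$.

\begin{proof}[Proof of Theorem \ref{TSA}]
Let $F_k(\theta,u)=\theta-\gamma_kH(\theta,u)$ and $\ell(\theta)=1+|\theta-\theta^*|$.
Then \A{H1} holds with $s_k=C_0\sqrt{\beta/2}\,\gamma_k$. Put
$m_k=\exp(-\lambda\gamma_k+C_0^2\gamma_k^2/2)$. By \A{HL} and \A{HUA},
\[
\E|F_k(\theta,U)-F_k(\theta',U)|^2\le
(1-2\lambda\gamma_k+C_0^2\gamma_k^2)|\theta-\theta'|^2\le m_k^2|\theta-\theta'|^2 .
\]
This gives \A{H3} for $\|\cdot\|_w$, with $g_k=\sum_{j\ge k}w_j\pi_{k,j}$. Taking
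$\theta'=\theta^*$ and using $1-m_k\le\lambda\gamma_k$, it also gives \A{H2} with
$b_k=(\lambda+\E|H(\theta^*,U)|)\gamma_k$.

Since $\sum_k\gamma_k^2<\infty$, we have $\Sigma\le C$ and $\pi_{k,j}\le Cp_{k,j}$.
By \eqref{SUM}, $z_k(0)\le C$. The differences $z_j(a)-z_j(0)$ are of the form
considered in Lemma \ref{STAB}, with $z^0=z(0)$, and
$\Lambda(a)=\sum_jw_j(z_j(a)-z_j(0))$. Therefore
\begin{equation}\label{COMP}
S(t)\le S_w(Ct),\qquad\text{that is,}\qquad\sqrt{I_w}\le CD .
\end{equation}
The theorem follows from Proposition \ref{UP}(i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TOPT}]
Here $h(\theta)=\lambda\theta$, and the assumptions hold because $\psi$ is
$1$-Lipschitz. The algorithm is the scheme of Proposition \ref{LOW} with
$m_k=1-\lambda\gamma_k$ and $s_k=\varepsilon\gamma_k$. Since $1-x\ge e^{-x-x^2}$ on
$[0,1/2]$, we have $p_{k,j}\le C\pi_{k,j}$. Lemma \ref{STAB} gives $I\le CI_w$, and
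the lower bound follows.

Now let $f(x)=\sum_jw_jx_j$ and $\nu=\mu(\cdot\,|f\ge r)$. By symmetry,
$\mu(f\le0)\ge1/2$. So under any coupling of $\nu$ and $\mu$ we have
$\|x-y\|_w\ge r$ with probability at least $1/2$. Hence
$\varphi(r)^2/4\le\Ent(\nu|\mu)=-\log\mu(f\ge r)\le C(1+I_w(r))$.
\end{proof}

\subsection{Proof of Corollary \ref{COR}}
Apply Theorem \ref{TSA} to $|\theta_N-\theta^*|$ and to $|\bar\theta_N-\theta^*|$.
This gives the bound for the average. For the last iterate we must remove the bias
$\delta_N=\E|\theta_N-\theta^*|$. By \A{HL} and \A{HUA},
\[
\E|\theta_k-\theta^*|^2\le e^{-2\lambda\gamma_k+2C_0^2\gamma_k^2}\,
\E|\theta_{k-1}-\theta^*|^2+2\gamma_k^2\,\E|H(\theta^*,U)|^2 .
\]
So $\delta_N^2\le C(e^{-2\lambda\Gamma_N}+V_N(1))\le CV_N(1)$. If $r\ge2\delta_N$,
use $I_N(r/2)\ge I_N(r)/4$. If $r<2\delta_N$, then $I_N(r)\le C$ by \eqref{GAUSS},
and the bound holds trivially after enlarging $C$.

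The explicit estimates rest on the next lemma.

\begin{LEMME}\label{KEY}
Let $\psi=\psi_\alpha$ with $\alpha\in(0,1]$. For $0\le n<j$, put
$Y_j^\kappa=\sum_{n<k\le j}\gamma_kp_{k,j}^\kappa a_k$. Then the path \eqref{CTRL}
satisfies
\[
y_j\le2p_{n,j}y_n+2Y_j^1+C(Y_j^\alpha)^{1/\alpha}.
\]
\end{LEMME}

\begin{proof}
We have
\[
y_j=p_{n,j}y_n+\sum_{n<k\le j}\gamma_kp_{k,j}(1+y_{k-1})^{1-\alpha}a_k .
\]
Use $(1+y)^{1-\alpha}\le1+y^{1-\alpha}$ and
$y_{k-1}\le y_j/p_{k-1,j}\le Cy_j/p_{k,j}$. This gives
$y_j\le p_{n,j}y_n+Y_j^1+Cy_j^{1-\alpha}Y_j^\alpha$. Either the last term is at most
$y_j/2$, or $y_j^\alpha\le2CY_j^\alpha$.
\end{proof}

With $n=0$, the lemma and the Cauchy--Schwarz inequality give, for the last iterate,
\[
S_w(t)\le2V_N(1)^{1/2}t+CV_N(\alpha)^{1/(2\alpha)}t^{1/\alpha}.
\]
This is the lower bound on $I_N$. By H\"older's inequality,
$V_N(\alpha)\le CV_N(1)^\alpha$. The bound on $W_1$ then follows from \eqref{COMP}
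and Proposition \ref{UP}(iii). \qed

\subsection{Proof of Theorem \ref{TPOLY}}
Constants may now depend on $\alpha,\lambda,c,k_0,\rho$.

If $\rho=1$, then $p_{k,j}\asymp(k/j)^{\lambda c}$, and $V_N(\kappa)\asymp1/N$ when
$2\kappa\lambda c>1$. If $\rho<1$, then $\log(\gamma_{i-1}/\gamma_i)=o(\gamma_i)$,
so $\gamma_k/\gamma_j\le Cp_{k,j}^{-\kappa/2}$ for $k\le j$ and any fixed
$\kappa>0$. With \eqref{SUM} this gives
\begin{equation}\label{SLOW}
\sum_{k\le j}\gamma_k^2p_{k,j}^\kappa\le C\gamma_j,\qquad
\sum_{j\ge k}p_{k,j}^\kappa\le C/\gamma_k\qquad(\rho<1).
\end{equation}
In the other direction, $p_{k,j}\ge e^{-\lambda}$ when $0\le j-k\le1/\gamma_k$. So
for $\rho<1$ we have $V_N(\kappa)\asymp\gamma_N$, and $A_w^2\asymp1/N$ for the
average. By \eqref{SUM}, \eqref{SLOW} and Schur's test, the matrices
$(\gamma_kp_{k,j}^\kappa\mathbf 1_{k\le j})_{j,k}$ are then bounded on $\ell^2$,
uniformly in $N$.

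\medskip
\noindent\emph{Lower bounds on the exponents.} Let $|a|\le t$.

Case (a) is contained in Corollary \ref{COR}.

In case (d), take $n=0$ in Lemma \ref{KEY}. Since $|Y^\kappa|\le Ct$ and
$1/\alpha\le2$,
\[
S_w(t)\le Ct/\sqrt N+C(t/\sqrt N)^{1/\alpha}.
\]
This gives the lower bound on $\bar I_N$. With \eqref{COMP} and Proposition
\ref{UP}(iii), it also gives the bound on $W_1$.

For (b) and (e) we may assume $0<\alpha<1$, since for $\alpha=1$ one has
$I_N(r)=r^2/V_N(1)$ and (b) is immediate. For $t\ge1$, induction on \eqref{CTRL}
gives
\[
1+y_k\le(1+\gamma_1)^k\,t^{(1-(1-\alpha)^k)/\alpha}.
\]
For large $t$, let $n$ be the largest integer with
$(1-\alpha)^n\ge(\log t)^{-1/2}$. Then $n\asymp\LL(t)$, and for every $m>0$,
\begin{equation}\label{WARM}
\max_{k\le n\wedge N}y_k\le(1+\gamma_1)^nt^{1/\alpha}e^{-\sqrt{\log t}/\alpha}
\le C_m\,t^{1/\alpha}n^{-m}.
\end{equation}
For bounded $t$ take $n=0$. We apply Lemma \ref{KEY} with this $n$ to the indices
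$j>n$, and \eqref{WARM} with a large $m$ to the terms $y_k$, $k\le n$.

In case (b), $Y_N^\alpha\le CtN^{-\alpha\lambda c}(n+1)^{\alpha\lambda c-1/2}$ if
$n<N$. If $n\ge N$, then \eqref{WARM} alone bounds $y_N$. In both situations
\[
S_w(t)\le CV_N(1)^{1/2}t
+CN^{-\lambda c}t^{1/\alpha}\LL(t)^{-(1-2\alpha\lambda c)/(2\alpha)}.
\]
In case (e), \eqref{SLOW} gives $\max_{j>n}Y_j^\alpha\le Ct\gamma_{n+1}^{1/2}$.
Together with $|Y^\alpha|\le Ct$ and $1/\alpha>2$, this yields
$\sum_{j>n}(Y_j^\alpha)^{1/\alpha}\le Ct^{1/\alpha}\gamma_{n+1}^{1/(2\alpha)-1}$.
Using also $\sum_{j>n}p_{n,j}\le C/\gamma_{n+1}$, we obtain
\[
S_w(t)\le CN^{-1/2}t+CN^{-1}t^{1/\alpha}\LL(t)^{-\rho(1-2\alpha)/(2\alpha)}.
\]
To invert these two bounds, suppose that
$x\le Ct^{1/\alpha}\LL(t)^{-\eta/(2\alpha)}$ with $\eta\ge0$. Then $t\ge x^\alpha/C$,
so $\LL(t)\ge\LL(x)/C$, and finally $t^2\ge x^{2\alpha}\LL(x)^\eta/C$.

Now let $\alpha=0$ and $y^*=\max_k(1+y_k)$. Since
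$1+y_k\le(1+y_{k-1})(1+\gamma_ka_k)$, we have
$\log y^*\le\sum_k\log(1+\gamma_ka_k)$. Let $n=\lceil(1+t)^{2/(1+2\rho)}\rceil$. Use
$\log(1+x)\le2\sqrt x$ for $k\le n$ and $\log(1+x)\le x$ for $k>n$. H\"older's
inequality gives
\begin{equation}\label{MAX}
\log y^*\le2t^{1/2}\Big(\sum_{k\le n}\gamma_k^{2/3}\Big)^{3/4}
+t\Big(\sum_{k>n}\gamma_k^2\Big)^{1/2}\le C(1+t)^{2/(1+2\rho)}.
\end{equation}

In case (f), the $\ell^2$ bound gives $|y|\le Cy^*t$. By \eqref{SLOW},
\[
\sum_jy_j\le C\sum_k(1+y_{k-1})a_k\le C\sqrt N\,t+Cy^*t^2 .
\]
For $t\le1$ the right side is at most $C\sqrt N\,t$. For $t\ge1$ it is at most
$C\sqrt N\,t+\exp(Ct^{2/(1+2\rho)})$. The lower bound in (f) follows.

In case (c), suppose that $t^2\le\epsilon\min(N^\rho,N^{(1-\rho)(1+2\rho)})$ with
$\epsilon\le1$, and put $n=\lfloor N/2\rfloor$. We have
$y_n\le y^*\sum_k\gamma_ka_k\le Cy^*t$ and $\sum_{k>n}\gamma_ka_k^2\le C$. Moreover
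\[
y_k=(e^{-\lambda\gamma_k}+\gamma_ka_k)y_{k-1}+\gamma_ka_k,\qquad
e^{-\lambda\gamma_k}+\gamma_ka_k\le e^{-\lambda\gamma_k/2+C\gamma_ka_k^2}.
\]
Hence
\[
y_N\le Cp_{n,N}^{1/2}\,y^*t+C\sum_{k>n}\gamma_kp_{k,N}^{1/2}a_k .
\]
Here $p_{n,N}\le e^{-N^{1-\rho}/C}$, while \eqref{MAX} gives
$\log y^*\le C+C\epsilon^{1/(1+2\rho)}N^{1-\rho}$. For small $\epsilon$ we conclude,
using \eqref{SLOW}, that $y_N\le Ct\gamma_N^{1/2}$. Therefore
$I_N(r)\ge C^{-1}\min(N^\rho r^2,N^\rho,N^{(1-\rho)(1+2\rho)})$. For $r\le1$ this is
the claim.

\medskip
\noindent\emph{Upper bounds on the exponents.} In each case \eqref{GAUSS} bounds the
exponent by the first term of the minimum. It remains to reach level $r$ at the cost
of the second term.

When $\alpha>0$, we may assume that $r\ge1$ in (a) and (d), that $N^{\lambda c}r$ is
large in (b), and that $Nr$ is large in (e). Otherwise the first term is at most a
constant times the second. We use Lemma \ref{CLIMB}, which reaches a height $x$ at
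time $2n$ with energy at most $Cx^{2\alpha}/\gamma_n$. Below, $K_1$ and then $K_2$
are chosen large.
\begin{itemize}
\item In (a), take $n=\lfloor N/2\rfloor$ and $x=K_1r$.
\item In (b), take $n=\lceil K_2\LL(N^{\lambda c}r)\rceil$ and
$x=K_1r(N/n)^{\lambda c}$. Then $y_N\ge p_{2n,N}\,x\ge r$.
\item In (d), take $n=\lfloor N/4\rfloor$ and $x=2r$. Then hold the path at height
$x$ until time $N$. This needs only $a_k\le\lambda x^\alpha$, and so an extra energy
of at most $CNr^{2\alpha}$.
\item In (e), take $n=\lceil K_2\LL(Nr)\rceil$ and $x=K_1Nr\gamma_n$. Then
$\sum_{j=2n}^{3n}y_j\ge x/(C\gamma_n)\ge Nr$.
\end{itemize}
For $r\le e^N$ and $N$ large, these choices satisfy the hypotheses of the lemma and
fit within $N$ steps. The resulting energies are those stated in the theorem.

When $\alpha=0$, the control $a_k=e^2/\gamma_k$ for $k\le n$ gives $y_n\ge e^{2n}$,
with energy at most $Cn^{1+2\rho}$. Take $n=\lceil\lambda\Gamma_N/2\rceil$ in (c),
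and $n=\lceil\frac12\log(e+Nr)\rceil$ in (f). \qed

\appendix
\section{Technical results}

\begin{LEMME}\label{ONESTEP}
Suppose that $\E e^{\tau\xi}\le e^{\tau^2\eta^2/2}$ for all $\tau\in\R$, where
$\eta>0$. Let $\Psi(M,v)=v(e^{M^2/(4v)}-1)$ and $\Psi(0,0)=0$. If $v>0$, or if
$M=v=0$, then
\[
\E\,\Psi(M+\xi,v+\eta^2)\le\Psi(M,v)+4\eta^2 .
\]
\end{LEMME}

\begin{proof}
Put $V=v+\eta^2$, $p=\eta^2/V$, $m=1-p/2$ and $\kappa=(1-p)/m\in[0,1)$. Put
$x=M^2/(4v)$, with $x=0$ if $v=0$. Let $Z$ be a standard Gaussian variable
independent of $\xi$. Then
\[
\E\,e^{(M+\xi)^2/(4V)}=\E\,e^{Z(M+\xi)/\sqrt{2V}}
\le\E\,e^{ZM/\sqrt{2V}+pZ^2/4}=m^{-1/2}e^{\kappa x}.
\]
Now $1-\kappa=(1-m)/m$, which is at most $p$ and at least $\log(1/m)$. The weighted
arithmetic-geometric inequality gives
\[
m^{-1/2}e^{\kappa x}\le\kappa me^x+(1-\kappa)m^{-\frac{\kappa+1/2}{1-\kappa}}
\le(1-p)e^x+pe^{3/2}.
\]
Multiply by $V$, subtract $V$, and note that $e^{3/2}-1<4$.
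\end{proof}

\begin{LEMME}\label{CLIMB}
Let $\alpha\in(0,1]$, and let the steps be as in Theorem \ref{TPOLY}. There are
constants $K,C$ with the following property. For $x\ge1$ and $n\ge K\,\LL(x)$, some
control supported in $(n,2n]$ gives $y_{2n}=x$ in \eqref{CTRL} and has energy at
most $Cx^{2\alpha}/\gamma_n$.
\end{LEMME}

\begin{proof}
Let $n_1=\lceil\min(n/2,1/\gamma_n)\rceil$, so that $n_1\asymp1/\gamma_n$. Let
$x'=xn_1^{-1/\alpha}$, and define
\[
\zeta_i=x(1-i/n_1)^{1/\alpha}\quad(0\le i\le n_1-1),\qquad
\zeta_{n_1-1+j}=x'\,2^{1-(1+\alpha)^j}\quad(0\le j\le J).
\]
Here $J$ is the first $j\ge0$ for which the last expression is at most $1$. Since
$J\le C\,\LL(x)$, we have $n_1+J\le n$ when $K$ is large.

Prescribe $y_{2n-i}=\zeta_i$, and $y_k=0$ at earlier times. This path is
nondecreasing, so it comes from a nonnegative control. We bound $\gamma_ka_k$ at
each step.
\begin{itemize}
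\item At the first step, $\gamma_ka_k\le\min(1,x')\le x'^\alpha$.
\item At the step from $\zeta_{n_1+j}$ to $\zeta_{n_1-1+j}$, with $0\le j<J$,
\[
\gamma_ka_k\le\zeta_{n_1-1+j}/\zeta_{n_1+j}^{1-\alpha}
=x'^\alpha\,2^{\alpha-\alpha^2(1+\alpha)^j}.
\]
\item At the step from $\zeta_{i+1}$ to $\zeta_i$, with $i\le n_1-2$,
\[
\gamma_ka_k\le(\zeta_i-\zeta_{i+1})/\zeta_{i+1}^{1-\alpha}+\lambda\gamma_kx^\alpha
\le Cx^\alpha/n_1 .
\]
\end{itemize}
Since $x'^\alpha=x^\alpha/n_1$, we get $\sum_k\gamma_k^2a_k^2\le Cx^{2\alpha}/n_1$.
Finally, $\gamma_k\asymp\gamma_n$ on $(n,2n]$.
\end{proof}

\end{document}
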